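\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\def\R{\mathbb R}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\na{\nabla}
\def\Om{\Omega}
\def\De{\Delta}
\def\pa{\partial}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A Liouville problem in a quarter space]
{A nonlinear Liouville problem in a quarter space via the weak maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiang's nonexistence theorem for the quarter space
problem of Cabr\'e and Tan. The proof treats all dimensions at once and uses
only the weak maximum principle and two explicit comparison functions.
\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords:} Liouville theorem; Nonlinear boundary condition;
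Kelvin transform; Weak maximum principle

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 35B53; 35B50; 35J65
\tableofcontents
}

\section{Introduction and main result}

Let $n\ge1$ and let $Q=\{(x,y)\in\R^n\times\R: x_n>0,\ y>0\}$. This note
concerns the problem
\begin{equation}\label{eq:main}
\begin{cases}
\De u=0 & \text{in }Q,\\
u>0 & \text{in }Q,\\
u=0 & \text{on }\{x_n=0,\ y\ge0\},\\
-u_y=u^p & \text{on }\{x_n>0,\ y=0\},
\end{cases}
\end{equation}
in which $-u_y$ is the outer normal derivative. As in \cite{Xiang}, a solution
is called classical if it lies in $C^2(Q)\cap C^1(\overline Q)$. Nothing is
assumed at infinity.

Cabr\'e and Tan \cite{CT} met Eq.~\eqref{eq:main} as a blow-up limit while
proving a priori bounds of Gidas--Spruck type \cite{GS} for the square root of
the Dirichlet Laplacian. For $n\ge2$ and $1<p\le(n+1)/(n-1)$ they excluded
bounded solutions, and they left the unbounded case open. It was settled by
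Xiang \cite[Theorem 1.2]{Xiang}.

\begin{theorem}[Xiang]\label{thm:Xiang}
Eq.~\eqref{eq:main} has no classical solution if $n\ge2$ and
$1\le p\le(n+1)/(n-1)$, or if $n=1$ and $1\le p<\infty$.
\end{theorem}

Let us recall how this was proved. There are three stages. First, by a theorem
of Cabr\'e and Tan \cite[Proposition 6.3]{CT}, a solution depends only on
$(x_n,y)$. This rests on the method of moving planes, applied to a Kelvin
transform that may be singular. Second, the resulting planar solution is shown
to increase in $x_n$ by the method of moving spheres. The spheres are started
and continued by integral estimates on small sets, in the manner of Berestycki
and Nirenberg \cite{BN}, with a Sobolev inequality drawn from the
Trudinger--Moser inequality. Third, the boundary condition is differentiated,
and a linear Liouville theorem \cite[Proposition 6.2]{CT} is applied to
$u_{x_n}$.

A nonlocal counterpart of Eq.~\eqref{eq:main}, for odd solutions of fractional
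Lane--Emden equations and systems, was studied by moving planes in
\cite{ZL,LZhuo}, where sublinear powers are also allowed. In the recent work of
Li and Wang \cite{LW} on that problem, the reduction of dimension and the
monotonicity again require two separate moving arguments.

Here we replace the first two stages by one application of the weak maximum
principle, and the third by another. The hypothesis $p\ge1$ plays no role, so we
prove the theorem in the following form.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $p>0$ and $(n-1)p\le n+1$. Then Eq.~\eqref{eq:main} has no
classical solution.
\end{theorem}

The proof is in Section \ref{sec:proof}, and its idea is the following. We take
a sphere centered behind the face $\{x_n=0\}$, subtract $u$ from its Kelvin
transform, and divide by a radial subharmonic function that vanishes on the
sphere. The quotient is continuous up to the sphere and positive on the face. As
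long as it is nonnegative, the maximum principle bounds it below by its minimum
on the face. So it can never reach zero. No starting step, small domain
principle or integral estimate is needed. Since the center is free, this one
fact shows both that $u$ is independent of $x_1,\dots,x_{n-1}$ and that it is
nondecreasing in $x_n$. A logarithmic comparison function then gives the
contradiction. Section \ref{sec:prelim} contains two elementary lemmas, and
Section \ref{sec:ext} treats more general nonlinearities.

Several of these ideas are borrowed. The argument is a compressed form of the
method of moving spheres of Li and Zhu \cite{LZhu} and Li and Zhang
\cite{LZhang}, and reading off a symmetry from an inequality valid for all
centers is also their device. Placing the center behind the Dirichlet boundary is
due to Li and Lin \cite{LL}, and was used for $n=1$ in \cite{Xiang}. The quotient
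is a way of packaging the classical continuation by Hopf's lemma and $C^1$
continuity \cite{GNN,LZhang}. What we add is this packaging, its direct use in
$n+1$ dimensions, and the final comparison. Beyond calculus, the proof of
Theorem \ref{thm:main} quotes two textbook facts: a function with $\De w\le0$ in
a bounded open set, continuous on the closure, attains its minimum on the
boundary; and the Kelvin transform preserves harmonicity (see \cite{GT}).

Points of $\R^{n+1}$ are written $z=(x,y)=(x',x_n,y)$, where $x'\in\R^{n-1}$ is
absent if $n=1$. The open ball with center $a$ and radius $\la$ is $B_\la(a)$.
Derivatives at boundary points are one-sided.

\section{Some preliminaries}\label{sec:prelim}

Both lemmas of this section are standard, and we include their proofs for
completeness. The first is the weak maximum principle with a Neumann condition on
$\{y=0\}$.

\begin{lemma}\label{lem:mp}
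Let $G\subset\R^{n+1}$ be bounded and open, and let $\Om=G\cap\{y>0\}$. Suppose
that $w\in C^2(\Om)\cap C(\overline\Om)$ satisfies
\[
\De w\le0\ \text{ in }\Om,\qquad
w\ge0\ \text{ on }\overline\Om\cap\pa G,\qquad
w_y\le0\ \text{ on }G\cap\{y=0\}.
\]
Then $w\ge0$ in $\overline\Om$.
\end{lemma}

\begin{proof}
For $\de>0$, the function $w-\de y$ attains its minimum at a point of $\pa\Om$.
This point is not in $G\cap\{y=0\}$, where the $y$-derivative is negative, so it
is in $\pa G$. Hence $w\ge-\de\max_{\overline\Om}y$. Let $\de\to0$.
\end{proof}

Our first comparison function is
\[
h(z)=h_{a,\la}(z)=\Big(\frac{\la}{|z-a|}\Big)^{2n}-1,
\]
where $\la>0$ and $a=(a',a_n,a_{n+1})$ with $a_{n+1}\ge0$. It is positive in
$B_\la(a)\setminus\{a\}$ and zero on $\pa B_\la(a)$. Away from $a$ we have
\begin{equation}\label{eq:h}
\De h=\frac{2n(n+1)\la^{2n}}{|z-a|^{2n+2}}>0,
\qquad\text{and}\qquad h_y\ge0\ \text{ on }\{y=0\}.
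\end{equation}
The second lemma is Hopf's lemma, including the edge $\{x_n=y=0\}$.

\begin{lemma}\label{lem:hopf}
A classical solution $u$ of Eq.~\eqref{eq:main} satisfies $u>0$ on
$\{x_n>0,\ y\ge0\}$ and $u_{x_n}>0$ on $\{x_n=0,\ y\ge0\}$.
\end{lemma}

\begin{proof}
Let $a\in\overline Q$ with $u(a)>0$, and put $\la=a_n$. For every small $\rho>0$
there is $\ep>0$ such that $u\ge\ep h$ on $\overline Q\cap\pa B_\rho(a)$. Since
$u_y\le0$ on $\{y=0\}$, Lemma \ref{lem:mp} and \eqref{eq:h} give $u\ge\ep h$ in
$G\cap\{y\ge0\}$, where $G=B_\la(a)\setminus\overline{B_\rho(a)}$. Choosing
$a=(x,x_n/2)$ with $x_n>0$, we find $u(x,0)>0$. We may therefore choose
$a=(x',1,y)$ with any $y\ge0$. Then $u(x',s,y)\ge\ep((1-s)^{-2n}-1)$ for small
$s>0$, and so $u_{x_n}(x',0,y)\ge2n\ep$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main step is the following lemma.

\begin{lemma}\label{lem:mono}
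Let $n$ and $p$ be as in Theorem \ref{thm:main}, and let $u$ be a classical
solution of Eq.~\eqref{eq:main}. Then $\na_{x'}u=0$ and $u_{x_n}\ge0$ in
$\overline Q$.
\end{lemma}

We first show how it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $u$ is a solution. By Lemma \ref{lem:mono} we may regard $u$ as a
function of two variables $x=x_n\ge0$ and $y\ge0$, nondecreasing in $x$. Fix
$b>0$ and put $c=u(b,0)^p$, so that $-u_y(x,0)\ge c$ for $x\ge b$. For $R>1$ and
$\zeta=x+iy=re^{i\theta}$ with $0\le\theta\le\pi/2$, define
\[
\varphi=\operatorname{Re}\Big(\zeta\log\frac R\zeta\Big)-\frac\pi2y
=x\log\frac Rr-\Big(\frac\pi2-\theta\Big)y .
\]
This function is harmonic in the quarter plane and continuous on its closure. It
vanishes on $\{x=0\}$, is nonpositive on $\{r=R\}$, and has $\varphi_y=-\pi/2$ on
$\{x>0,\ y=0\}$. Thus Lemma \ref{lem:mp} applies in the plane to
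$w=u(x+b,y)-\frac{2c}\pi\varphi$, with $G=B_R(0)\cap\{x>0\}$. At the point
$(1,0)$ it gives
\[
u(1+b,0)\ge\frac{2c}{\pi}\log R\qquad\text{for all }R>1.
\]
Hence $c=0$, which contradicts Lemma \ref{lem:hopf}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
Put $k=(n-1)/2$ and fix $a=(a',a_n,0)$ with $a_n<0$. For $z\in\overline Q$ and
$t\ge1$, the point $z^t=a+t(z-a)$ lies in $\overline Q$. Define
\[
q(z,t)=\frac{t^ku(z^t)-u(z)}{t^n-1}\quad\text{for }t>1,
\qquad
q(z,1)=\frac{ku(z)+(z-a)\cdot\na u(z)}{n}.
\]
Since $u\in C^1(\overline Q)$, Cauchy's mean value theorem in the variable $t$
shows that $q$ is continuous on $\overline Q\times[1,\infty)$. If $x_n=0$, then
$u(z)=0$ and $nq(z,1)=|a_n|u_{x_n}(z)$, while the $n$-th coordinate of $z^t$ is
$(t-1)|a_n|$. So Lemma \ref{lem:hopf} gives
\begin{equation}\label{eq:face}
q(z,t)>0\qquad\text{whenever }x_n=0.
\end{equation}

We claim that $q>0$ everywhere. Suppose not. The function $t|z-a|^2$ has compact
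sublevel sets in $\overline Q\times[1,\infty)$, because $|z-a|\ge|a_n|$ there.
Hence it attains a minimum $\la^2$ on the closed set $\{q\le0\}$, say at
$(z_0,t_0)$. Put
\[
G=B_\la(a)\cap\{x_n>0\},\qquad \Om=G\cap\{y>0\}.
\]
By \eqref{eq:face}, $z_0$ is not on the face $\{x_n=0\}$. Thus $\la>|a_n|$, the
set $\Om$ is nonempty, and $\overline\Om=\overline Q\cap\overline{B_\la(a)}$. On
$\overline\Om$ consider the continuous functions
\[
\tau(z)=\frac{\la^2}{|z-a|^2}\ge1,\qquad
g(z)=q(z,\tau(z)),\qquad
v(z)=\tau(z)^k\,u\big(z^{\tau(z)}\big).
\]
Note that $g(z_0)=q(z_0,t_0)\le0$. The function $v$ is the Kelvin transform of
$u$ in the sphere $\pa B_\la(a)$, so it is harmonic in $\Om$. Since
$h=h_{a,\la}=\tau^n-1$, we have
\[
v-u=gh\qquad\text{in }\overline\Om .
\]

Let $z\in G\cap\{y=0\}$. By the minimality of $\la$, we have $q(z,t)>0$ for
$1\le t<\tau(z)$. Hence $g(z)\ge0$, that is, $v(z)\ge u(z)$. Moreover
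$\tau_y(z)=0$, and $k+1-kp\ge0$ by the assumption on $p$. Therefore
\begin{equation}\label{eq:flux}
-v_y=\tau^{k+1}u(z^\tau)^p=\tau^{k+1-kp}v^p\ge u^p=-u_y
\qquad\text{on }G\cap\{y=0\}.
\end{equation}

Now let $\ep$ be the minimum of $g$ on the compact set
$\overline\Om\cap\{x_n=0\}$. By \eqref{eq:face}, $\ep>0$. The function
\[
w=v-u-\ep h=(g-\ep)h
\]
is zero on $\overline\Om\cap\pa B_\la(a)$ and nonnegative on
$\overline\Om\cap\{x_n=0\}$. By \eqref{eq:h} and \eqref{eq:flux}, it satisfies
$\De w\le0$ in $\Om$ and $w_y\le0$ on $G\cap\{y=0\}$. Lemma \ref{lem:mp} gives
$w\ge0$. Thus $g\ge\ep$ in $\Om$, and by continuity in $\overline\Om$. This
contradicts $g(z_0)\le0$ and proves the claim.

Taking $t=1$ in the claim, we obtain for each $z\in\overline Q$
\[
ku(z)+z\cdot\na u(z)>a'\cdot\na_{x'}u(z)+a_nu_{x_n}(z)
\qquad\text{for all }a'\in\R^{n-1},\ a_n<0.
\]
The left side does not depend on $a$. This forces $\na_{x'}u(z)=0$ and
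$u_{x_n}(z)\ge0$.
\end{proof}

\section{An extension}\label{sec:ext}

Xiang \cite[Theorem 4.1]{Xiang} also showed that, if $n=1$ and $u^p$ is replaced
by $f(u)$ with $f$ nondecreasing, $C^1$ and zero at the origin, then every
nonnegative solution is a multiple of $x$. The proof above never differentiates
the nonlinearity. It therefore yields this result with no regularity assumption
on $f$, together with a version in every dimension.

\begin{theorem}\label{thm:ext}
Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing. If $n\ge2$, assume also that
$s^{-(n+1)/(n-1)}f(s)$ is nonincreasing for $s>0$. Let
$u\in C^2(Q)\cap C^1(\overline Q)$ satisfy
\[
\begin{cases}
\De u=0,\quad u\ge0 & \text{in }Q,\\
u=0 & \text{on }\{x_n=0,\ y\ge0\},\\
-u_y=f(u) & \text{on }\{x_n>0,\ y=0\}.
\end{cases}
\]
Then $u=Cx_n$ for some $C\ge0$, and $C=0$ unless $f\equiv0$.
\end{theorem}

\begin{proof}
By the strong maximum principle we may assume that $u>0$ in $Q$. The proof of
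Lemma \ref{lem:hopf} used the condition on $\{y=0\}$ only through $u_y\le0$, so
that lemma still holds. In the proof of Lemma \ref{lem:mono}, the nonlinearity
appears otherwise only in \eqref{eq:flux}. Our assumptions give
$f(\tau^ks)\le\tau^{k+1}f(s)$ for $\tau\ge1$ and $s>0$; for $n=1$ this is
trivial, as $k=0$. So \eqref{eq:flux} can be replaced by
\[
-v_y=\tau^{k+1}f\big(u(z^\tau)\big)\ge f(v)\ge f(u)=-u_y .
\]
Hence $u$ depends only on $x=x_n$ and $y$, and $u_x\ge0$.

The comparison with $\varphi$ in the proof of Theorem \ref{thm:main}, now with
$c=f(u(b,0))$, shows that $f(u(b,0))=0$ for every $b>0$. Thus $u_y=0$ on
$\{y=0\}$. Reflecting evenly in $y$ and then oddly in $x$, we extend $u$ to a
harmonic function on $\R^2$ with $u_x\ge0$. By Liouville's theorem $u_x$ is a
constant $C$, so $u=Cx$. Finally $C>0$ and $f(Cb)=0$ for all $b>0$, whence
$f\equiv0$.
\end{proof}

\end{document}
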